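\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\coeff}[2]{[q^{#1}]#2}
\title[Partitions along real quadratic norms]{Noncongruences for partitions and smallest parts along real quadratic norms}
\author{Claude}
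\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ono and Swaminathan recently proved that $p((dk^2+1)/24)$ takes both parities infinitely often, for every positive squarefree $d\equiv23\pmod{24}$. We show that this remains true when all large prime factors of $k$ must split in a prescribed real quadratic field, which confines $k$ to a set of density zero.

More generally, on such sets a single failure of a congruence forces infinitely many. This holds for $p(n)$ modulo every prime, for $\spt(n)$ modulo every prime $\ell\geq5$, and for modular Lambert series of any level. As an application, each parity of $p(n)$ occurs infinitely often with $3\nmid\spt(n)$. We do not obtain a new case of Newman's conjecture.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $p(n)$ be the number of partitions of $n$, and let $\spt(n)$ be Andrews' count \cite{A} of the smallest parts in those partitions. The Ramanujan-type congruences of both functions are now classified, by Ahlgren and Boylan \cite{AB} for $p(n)$ and by Rolen \cite{R1,R2} for $\spt(n)$. Radu \cite{Ra} showed that $p(n)$ has no congruence $p(An+B)\equiv0$ modulo $2$ or $3$.

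Much less is known on sparser sets. Fix a squarefree $d>0$ with $d\equiv23\pmod{24}$, and put
\[
 n_d(k):=\frac{dk^2+1}{24}\qquad\text{for }k\geq1\text{ with }(k,6)=1.
\]
Ono \cite{O} proved that if a parity occurs once among the values $p(n_d(k))$, then it occurs infinitely often. Ono and Swaminathan \cite[Theorem~1]{OS} then showed that both parities do occur.

There is a reason to ask for more. Newman \cite{N} conjectured that $p(n)$ lies in every residue class modulo every $m$ infinitely often, and a recent preprint of Choi \cite{C} gives a proof when $(m,6)=1$. The known methods prescribe $p(n_d(k))$ modulo $m$ by imposing a Chebotarev condition on \emph{every} prime factor of $k$. To combine them with information modulo $2$ or $3$, one needs noncongruence theorems on sets of this kind. The results above concern all admissible $k$, or arithmetic progressions, and so they do not apply.

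Here we treat the Chebotarev conditions that come from real quadratic fields. For such a field $K$, let $\cN_K$ be the set of positive integers all of whose prime factors split in $K$. This set has density zero.

\begin{theorem}\label{thm:main}
Let $\ell$ be prime, let $K$ be a real quadratic field, and let $r\in\Z$. Suppose that $p(n_d(k_0))\not\equiv r\pmod\ell$ for some $k_0$ coprime to $6\ell$. Then there are infinitely many pairwise coprime $k\in\cN_K$ with
\[
 p(n_d(k_0k))\not\equiv r\pmod\ell.
\]
If $\ell\geq5$, the same statement holds with $\spt$ in place of $p$.
\end{theorem}

The case $\ell=2$ sharpens the theorem of Ono and Swaminathan.

\begin{corollary}\label{cor:parity}
There is a constant $C_d$ such that, for every real quadratic field $K$, each parity of $p(n_d(k))$ occurs for infinitely many $k$ whose prime factors exceeding $C_d$ all split in $K$. For $d=23$, each parity occurs for infinitely many $k$ whose prime factors are all congruent to $\pm1$ modulo $5$.
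\end{corollary}
\begin{proof}
By \cite[Theorem~1]{OS}, there are $k_0$ and $k_0'$ giving an odd and an even value. Apply Theorem~\ref{thm:main} to each of them, and set $C_d:=\max(k_0,k_0')$. For the second assertion, take $K=\Q(\sqrt5)$, $k_0=1$, and $k_0'=11$. The corresponding values are $p(1)=1$ and $p(116)=1188908248$.
\end{proof}

Since the prime factors of $k$ are controlled, we can also impose a condition on a second function at the same time.

\begin{corollary}\label{cor:joint}
For every prime $\ell$ and every $r\in\Z$, there are infinitely many $n$ with
\[
 p(n)\not\equiv r\pmod\ell\qquad\text{and}\qquad\spt(n)\not\equiv0\pmod3.
\]
In particular, each parity of $p(n)$ occurs infinitely often with $3\nmid\spt(n)$, and $p(n)\spt(n)$ is coprime to $3$ infinitely often.
\end{corollary}

Theorem~\ref{thm:main} is a special case of the following result, which has no hypothesis on the weight or the level. We view the $j$-invariant as an element of $\F_\ell((q))$.

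\begin{theorem}\label{thm:general}
Let $N\geq1$, let $\psi$ be a real Dirichlet character, and let $c(k)\in\F_\ell$ be given for $k$ coprime to $N$. Suppose that some $B\in\F_\ell[[q]]$ is algebraic over $\F_\ell(j)$ and satisfies
\begin{equation}\label{eq:lambert}
 \coeff{n}{B}=\sum_{k\mid n}\psi(n/k)c(k)\qquad\text{for all }n\geq1\text{ coprime to }N.
\end{equation}
If $c(k_0)\neq0$, then for every real quadratic field $K$ there are infinitely many pairwise coprime $k\in\cN_K$, all coprime to $N$, with $c(k_0k)\neq0$.
\end{theorem}

The reduction of any meromorphic modular form with integer coefficients is algebraic over $\F_\ell(j)$, so this applies to logarithmic derivatives of Borcherds products on any modular curve. Ono and Swaminathan point out that the passage from one value to infinitely many in \cite{O} depends on Hecke nilpotence at small level. Theorem~\ref{thm:general} needs no such input.

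These results fall short of the problem that motivates them: \emph{we do not prove Newman's conjecture for any new modulus}. For example, Atkin's congruences \cite{At} make $p(n_{23}(k))$ a simple function of $k$ modulo $5$ when the prime factors of $k$ split in $\Q(\sqrt{-23})$. That field is imaginary, and our argument uses the real embeddings of $K$ in an essential way.

The proof goes as follows. Two meromorphic lifts from \cite{R1,R2} turn the sequences in Theorem~\ref{thm:main} into Lambert series. We multiply by a theta series and extract coefficients whose indices are $D$ times a square, where $K=\Q(\sqrt D)$. These are sums over norms $Dy^2-x^2$. If Theorem~\ref{thm:general} failed, such a sum would count the integers of a residue class in an interval. On the other hand, the product has a finite orbit under $U_\ell$. Two of the counts would then always agree modulo $\ell$, and Weyl's theorem shows that they do not.

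Multiplication by a theta series is a familiar way to find nonzero coefficients; see, e.g., \cite{BGS}. The finiteness of the orbit is the principle behind the geometric proof of Christol's theorem \cite{Br}. The simplest relative of our obstruction is Voloch's theorem \cite{V} that $q$ is transcendental over $\F_\ell(j)$.

\section*{Notation}
We write $q:=e^{2\pi i\tau}$, $\Theta:=q\frac{d}{dq}$, and $\chi:=\leg{12}{\cdot}$. The forms $\eta$, $j$, $E_k$, and $\Delta$ have their standard meanings, and $\nu_\eta$ is the multiplier of $\eta$. The constant term and principal part of a series are denoted by $\CT$ and $\pp$. We set $(\sum b(n)q^n)|U_m:=\sum b(mn)q^n$. Finally, $\mu$ is the M\"obius function and $\sigma(n):=\sum_{m\mid n}m$.

\section*{Use of generative AI}
This paper was written by an AI system. Its proofs have not been formally verified.

\section{Two Lambert series identities}\label{sec:lambert}

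We begin with what we need from \cite[Sections~3 and~4]{R2}. Set
\[
 P:=\eta^{-1},\qquad S:=\sum_{n\geq1}\spt(n)q^{n-1/24},\qquad
 f:=-12S-24\Theta P=\sum_r a(r)q^{r/24}.
\]
Then $\pp(f)=q^{-1/24}$ and
\begin{equation}\label{eq:a}
 a(dk^2)=-12\spt(n_d(k))-dk^2p(n_d(k)).
\end{equation}
There are weakly holomorphic forms with integer coefficients
\[
 H_d=q^{-d/24}+\sum_{r>0}h_d(r)q^{r/24}\in M^!_{1/2}(\nu_\eta),\qquad
 K_d=q^{-d/24}+\sum_{r>0}k_d(r)q^{r/24}\in M^!_{5/2}(\nu_\eta),
\]
where $H_d$ is normalized by $\CT(H_df)=0$. Their lifts
\begin{align}
 L_d&:=-\sum_{m\geq1}\chi(m)mh_d(m^2)\frac{q^m}{1-q^m},\label{eq:L}\\
 J_d&:=\sum_{m\geq1}\chi(m)k_d(m^2)\frac{q^m}{(1-q^m)^2}\label{eq:J}
\end{align}
are meromorphic modular forms on $\Gamma_0(6)$, of weights $2$ and $4$. The first is the logarithmic derivative of the Borcherds product in \cite[Section~4]{R1}, and the second comes from \cite[Theorem~14.3]{B}. We will not need to know where their poles are.

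The next lemma expresses these lifts in terms of partitions. It is a closed form of the constant-term identities in \cite[Section~3]{R2}. Put $\psi_d:=\leg{-d}{\cdot}$.

\begin{lemma}\label{lem:coeff}
If $(n,6)=1$, then
\begin{align}
 n\sum_{k\mid n}\psi_d(n/k)\chi(k)k^2p(n_d(k))&=-\coeff{n}{J_d},\label{eq:pJ}\\
 12n\sum_{k\mid n}\psi_d(n/k)\chi(k)\spt(n_d(k))&=\coeff{n}{(dJ_d-\Theta L_d)}.\label{eq:sptJ}
\end{align}
\end{lemma}
\begin{proof}
Let $A=\sum A(r)q^{r/24}$ be supported on $r\equiv23\pmod{24}$. For a prime $Q\geq5$, define
\[
 (A|T_Q)(r):=\chi(Q)A(Q^2r)+\leg{-r}{Q}A(r)+\chi(Q)QA(r/Q^2).
\]
This is $\chi(Q)$ times the weight $3/2$ Hecke operator of index $Q^2$. For $(n,6)=1$, define $T_n$ by
\[
 \sum_{(n,6)=1}T_nn^{-s}=\prod_{Q\geq5}\bigl(1-T_QQ^{-s}+Q^{1-2s}\bigr)^{-1}.
\]
For $e\in\{d,-1\}$ and $(m,6)=1$, set
\[
 A_e(m):=\sum_{k\mid m}\leg{-e}{m/k}\chi(k)A(ek^2).
\]
Since $e$ is squarefree, the definition of $T_Q$ gives the usual Shimura relation
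\[
 (A|T_Q)_e(m)=A_e(Qm)+QA_e(m/Q),
\]
and hence
\begin{equation}\label{eq:shimura}
 (A|T_n)_e(m)=\sum_{u\mid(m,n)}uA_e(mn/u^2).
\end{equation}
With $e=d$ and $m=1$, this reads
\begin{equation}\label{eq:first}
 (A|T_n)(d)=A_d(n).
\end{equation}
Suppose now that $\pp(A)=q^{-1/24}$, so that $A_{-1}(m)=1$ for all $m$. The negative indices of $A|T_n$ are negatives of squares, and M\"obius inversion in \eqref{eq:shimura} gives
\begin{equation}\label{eq:pp}
 \pp(A|T_n)=\sum_{m\mid n}\chi(m)mq^{-m^2/24}.
\end{equation}

First take $A=f$. By \cite[Lemma~2.4]{R1}, the difference $f|T_Q-(1+Q)f$ lies in the Hecke-stable space $M^!_{3/2}(\overline{\nu_\eta})$. The same is therefore true of $f|T_n-\sigma(n)f$. Every element of $M^!_2(\operatorname{SL}_2(\Z))$ has vanishing constant term, so $\CT(H_d\cdot f|T_n)=0$. By \eqref{eq:first}, \eqref{eq:pp}, and \eqref{eq:L}, this says that
\begin{equation}\label{eq:aL}
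 \sum_{k\mid n}\psi_d(n/k)\chi(k)a(dk^2)=-\sum_{m\mid n}\chi(m)mh_d(m^2)=\coeff{n}{L_d}.
\end{equation}

Next take $A=-24\Theta P$. The operator $\Theta$ intertwines $T_Q$ with $\chi(Q)Q^2$ times the weight $-1/2$ Hecke operator. Thus $A|T_n=-24\Theta P_n$ for some $P_n\in M^!_{-1/2}(\overline{\nu_\eta})$, whose coefficients are $P_n(r)=-(A|T_n)(r)/r$. Equations \eqref{eq:first} and \eqref{eq:pp} become
\[
 P_n(d)=\sum_{k\mid n}\psi_d(n/k)\chi(k)k^2p(n_d(k)),\qquad
 \pp(P_n)=\sum_{m\mid n}\frac{\chi(m)}{m}q^{-m^2/24}.
\]
Comparing $\CT(K_dP_n)=0$ with \eqref{eq:J} proves \eqref{eq:pJ}. Finally, \eqref{eq:sptJ} follows from \eqref{eq:a}, \eqref{eq:pJ}, and \eqref{eq:aL}.
\end{proof}

\section{Finite orbits under \texorpdfstring{$U_\ell$}{U}}\label{sec:finite}

Fix a prime $\ell$. Let $\cA$ be the field of all elements of $\F_\ell((q))$ that are algebraic over $\F_\ell(j)$. The two lemmas of this section are standard in substance. We prove them because our forms have poles and because $\ell$ may divide the level.

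\begin{lemma}\label{lem:algebraic}
Let $g\in\Z((q))$. If a positive power of $g$ is a meromorphic modular form of integral weight on a congruence subgroup, then the reduction of $g$ lies in $\cA$.
\end{lemma}
\begin{proof}
First, $\Delta\in\cA$. If $\ell\leq3$, then $E_4\equiv1\pmod\ell$, so $\Delta\equiv1/j$. If $\ell\geq5$, then $E_{\ell-1}\equiv1\pmod\ell$, and $E_{\ell-1}^{12}/\Delta^{\ell-1}$ lies in $\Z_{(\ell)}[j]$.

Now choose $a\geq1$ and $b\in\Z$ so that $u:=g^a/\Delta^b\in\Z((q))$ has weight zero. There is a nonzero complex polynomial $\Phi$ with $\Phi(j,u)=0$. This identity is a system of linear equations over $\Q$ for the coefficients of $\Phi$, so we may take $\Phi\in\Z[X,Y]$ with content one. Its reduction is nonzero, and $j$ is transcendental over $\F_\ell$. Hence the reduction of $u$ lies in $\cA$, and so does that of $g$.
\end{proof}

\begin{lemma}\label{lem:finite}
The field $\cA$ is stable under $\Theta$ and under every $U_m$. For each $A\in\cA$, the set $\{A|U_{\ell^i}:i\geq0\}$ is finite.
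\end{lemma}
\begin{proof}
By Lemma~\ref{lem:algebraic}, the nonzero series $\Theta j=-E_4^2E_6/\Delta$ lies in $\cA$. Thus $F:=\F_\ell(j,\Theta j,A)$ is the function field of a curve over $\F_\ell$. The series $j$ has order $-1$, so it is not an $\ell$th power in $F$ or in $\F_\ell((q))$. In particular, $F/\F_\ell(j)$ is separable, and $\Theta A=(dA/dj)\Theta j$ lies in $F$.

We use the Cartier operator $\mathcal C$ on differentials; see \cite[\S10]{Se}. In either of our two fields, if $t$ is not an $\ell$th power, then
\begin{equation}\label{eq:cartier}
 \mathcal C\Bigl(\sum_{i=0}^{\ell-1}g_i^\ell t^i\,\frac{dt}{t}\Bigr)=g_0\,\frac{dt}{t},
\end{equation}
and this operator does not depend on $t$. The choice $t=j$ shows that the operator of $\F_\ell((q))$ restricts to that of $F$. The differential
\[
 \omega:=A\,\frac{dq}{q}=\frac{A}{\Theta j}\,dj
\]
belongs to $F$, and the choice $t=q$ gives $\mathcal C^i\omega=(A|U_{\ell^i})\,dq/q$. In particular, $A|U_\ell\in F$.

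Now apply \eqref{eq:cartier} with $t$ a uniformizer at an arbitrary place of $F$. We see that $\mathcal C$ preserves regularity there, and turns a pole of order $m$ into one of order at most $\lceil m/\ell\rceil$. The poles of every $\mathcal C^i\omega$ are therefore bounded by the polar divisor of $\omega$. The differentials with this property form a finite-dimensional space over $\F_\ell$, which proves the finiteness.

It remains to treat $U_m$ for $\ell\nmid m$. Here $A|U_m=m^{-1}\sum_{\zeta^m=1}A(\zeta q^{1/m})$. Each summand is algebraic over $\overline{\F}_\ell(j(\zeta q^{1/m}))$, and the modular equation of level $m$ shows that this field is algebraic over $\F_\ell(j)$.
\end{proof}

\section{The obstruction on a real quadratic field}\label{sec:obstruction}

Write $K=\Q(\sqrt D)$ with $D>1$ squarefree. The following proposition is the heart of the argument. It places no condition on the coefficients with indices outside $\cN_K$.

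\begin{proposition}\label{prop:obstruction}
Let $M$ be a positive multiple of $2\ell^2D$. There is an integer $n_0$ coprime to $M$ with the following property. If $B=\sum_{n\geq0}b(n)q^n$ lies in $\cA$, and if $\gamma\in\F_\ell$ satisfies
\begin{equation}\label{eq:constant}
 b(n)=\gamma\qquad\text{for all }n\in\cN_K\text{ with }n\equiv n_0\pmod M,
\end{equation}
then $\gamma=0$.
\end{proposition}
\begin{proof}
Write $M=\ell^eM'$ with $\ell\nmid M'$, so that $e\geq2$. Choose $x_0\equiv1\pmod{\ell^e}$ such that, for each prime $Q\mid M'$, we have $x_0\equiv1\pmod Q$ if $Q\mid D$ and $x_0\equiv0\pmod Q$ otherwise. Then $D-x_0^2$ is coprime to $M'$. Define $n_0$ by
\[
 n_0\equiv-1\pmod{\ell^e},\qquad n_0\equiv D-x_0^2\pmod{M'}.
\]
Also fix a power $h$ of $\ell$ with $h\equiv0\pmod{\ell^e}$ and $h\equiv1\pmod{M'}$.

Let $s:=DM^2z^2-1$ for an integer $z\geq1$, and let $a\geq1$. Consider a positive integer of the form
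\begin{equation}\label{eq:norm}
 n=Dh^{2a}s^2-x^2,\qquad x\equiv x_0\pmod M.
\end{equation}
Our choices give $n\equiv n_0\pmod M$. We claim that $n\in\cN_K$. Let $Q$ be a prime factor of $n$, so that $Q\nmid2\ell D$. If $Q\nmid s$, then \eqref{eq:norm} shows that $D$ is a square modulo $Q$. If $Q\mid s$, the same conclusion follows from $D(Mz)^2\equiv1\pmod Q$. In both cases $Q$ splits in $K$.

Now set
\[
 \theta:=\sum_{x\equiv x_0\ (\mathrm{mod}\ M)}q^{x^2},\qquad
 \nu(t):=\#\{x\equiv x_0\ (\mathrm{mod}\ M):|x|<t\}\quad(t>0).
\]
The series $\theta$ is a modular form of weight $1/2$, so $A:=B\theta$ lies in $\cA$ by Lemma~\ref{lem:algebraic}. The right-hand side of \eqref{eq:norm} is never zero, since $D$ is not a square. Thus \eqref{eq:constant} gives
\[
 \coeff{Ds^2}{(A|U_{h^{2a}})}=\gamma\,\nu(h^as\sqrt D).
\]
By Lemma~\ref{lem:finite}, there are $1\leq a<a'$ with $A|U_{h^{2a}}=A|U_{h^{2a'}}$. Suppose that $\gamma\neq0$. Since $a$ and $a'$ do not depend on $z$, we obtain
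\begin{equation}\label{eq:counts}
 \nu(h^as\sqrt D)\equiv\nu(h^{a'}s\sqrt D)\pmod\ell\qquad\text{for every }z\geq1.
\end{equation}

We show that \eqref{eq:counts} is false. Let $x_1$ be the least absolute value of an integer congruent to $x_0$ modulo $M$. Because $x_0\equiv1\pmod{\ell^2}$, we have $1\leq x_1<M$, and only one of $\pm x_1$ lies in this class. Hence
\begin{equation}\label{eq:jump}
 \nu(t)=0\quad(0<t\leq x_1),\qquad \nu(t)=1\quad(x_1<t\leq x_1+1).
\end{equation}
Moreover, $\nu(t+M)=\nu(t)+2$, so $\nu$ has period $\ell M$ modulo $\ell$.

The quantity $s\sqrt D/(\ell M)$ is a quadratic polynomial in $z$ with irrational leading coefficient. By Weyl's theorem \cite{W}, its values are dense modulo one. We can therefore choose $z$ so that
\[
 s\sqrt D\equiv t\pmod{\ell M}\qquad\text{with}\qquad x_1<h^{a'}t<x_1+1.
\]
Then $0<h^at<(x_1+1)/h\leq x_1$. By periodicity and \eqref{eq:jump}, the two sides of \eqref{eq:counts} are $0$ and $1$ modulo $\ell$. This contradiction shows that $\gamma=0$.
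\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{General Lambert series}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:finite}, the power series
\[
 B':=\sum_{u\mid k_0}\mu(u)\psi(u)\,B|U_{k_0/u}
\]
lies in $\cA$. Suppose that $n$ is coprime to $Nk_0$ and that $m\mid k_0$. Then \eqref{eq:lambert} gives
\[
 \coeff{mn}{B}=\sum_{k_1\mid m}\psi(m/k_1)\sum_{k\mid n}\psi(n/k)c(k_1k).
\]
The Dirichlet inverse of $\psi$ is $\mu\psi$. Inverting in $m$, we find that
\begin{equation}\label{eq:shifted}
 \coeff{n}{B'}=\sum_{k\mid n}\psi(n/k)c(k_0k)\qquad\text{for }(n,Nk_0)=1.
\end{equation}

Let $M$ be any positive integer divisible by $2\ell^2DNk_0$ and by the modulus of $\psi$. We claim that $c(k_0k)\neq0$ for some $k>1$ in $\cN_K$ that is coprime to $M$. Suppose not, and let $n_0$ be as in Proposition~\ref{prop:obstruction}. If $n\in\cN_K$ and $n\equiv n_0\pmod M$, then every divisor of $n$ lies in $\cN_K$ and is coprime to $M$. Only the term $k=1$ survives in \eqref{eq:shifted}, and so
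\[
 \coeff{n}{B'}=\psi(n_0)c(k_0)\neq0.
\]
This contradicts Proposition~\ref{prop:obstruction} and proves the claim. Replacing $M$ by $Mk$ and repeating, we obtain infinitely many pairwise coprime values of $k$.
\end{proof}

\subsection{Partitions and smallest parts}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The characters $\psi_d$ and $\chi$ are primitive and nontrivial, and their product is odd. Hence, for $w\in\{0,2\}$,
\[
 G_w:=\sum_{n\geq1}\Bigl(\sum_{k\mid n}\psi_d(n/k)\chi(k)k^w\Bigr)q^n
\]
is an Eisenstein series of weight $w+1$ and level $12d$. On coefficients with $\ell\nmid n$, the operator $\Theta^{\ell-2}$ acts modulo $\ell$ as division by $n$.

For the partition function, put
\[
 c(k):=\chi(k)k^2\bigl(p(n_d(k))-r\bigr),\qquad B:=-\Theta^{\ell-2}J_d-rG_2.
\]
For the smallest parts function, with $\ell\geq5$, put
\[
 c(k):=\chi(k)\bigl(\spt(n_d(k))-r\bigr),\qquad
 B:=\tfrac1{12}\bigl(d\,\Theta^{\ell-2}J_d-L_d\bigr)-rG_0.
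\]
In both cases we reduce modulo $\ell$. Then $B\in\cA$ by Lemmas~\ref{lem:algebraic} and~\ref{lem:finite}, and Lemma~\ref{lem:coeff} gives \eqref{eq:lambert} with $\psi=\psi_d$ and $N=6\ell$. For $k$ coprime to $6\ell$, both $\chi(k)$ and $k$ are units modulo $\ell$. The result now follows from Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joint}]
We use the congruence of Folsom and Ono \cite{FO}, as proved by Garvan \cite[Theorem~1.3]{G}. In the notation of Section~\ref{sec:lambert}, it states that
\[
 S|T_Q\equiv(1+Q)S\pmod3\qquad\text{for every prime }Q\geq5.
\]
Thus $S|T_n\equiv\sigma(n)S\pmod3$ for $(n,6)=1$, and \eqref{eq:first} yields
\begin{equation}\label{eq:mod3}
 \sum_{k\mid n}\psi_d(n/k)\chi(k)\spt(n_d(k))\equiv\sigma(n)\spt(n_d(1))\pmod3.
\end{equation}
Take $K:=\Q(\sqrt{3d})$. If a prime $Q\geq5$ splits in $K$, then $\psi_d(Q)=\leg{-3}{Q}\equiv Q\pmod3$. For $n\in\cN_K$ coprime to $6$, it follows that $\sigma(n)\equiv\sum_{k\mid n}\psi_d(n/k)\pmod3$. Since $\cN_K$ is closed under taking divisors, induction in \eqref{eq:mod3} gives
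\begin{equation}\label{eq:sptnorm}
 \spt(n_d(k))\equiv\chi(k)\spt(n_d(1))\pmod3\qquad\text{for }k\in\cN_K\text{ with }(k,6)=1.
\end{equation}

We finish with the following values:
\[
 \begin{array}{c|ccc}
 d&23&71&215\\ \hline
 n_d(1)&1&3&9\\
 p(n_d(1))&1&3&30\\
 \spt(n_d(1))&1&5&80
 \end{array}
\]
The numbers $1$, $3$, and $30$ are not all congruent modulo any prime. One of these three values of $d$ therefore has $p(n_d(1))\not\equiv r\pmod\ell$. For that $d$, Theorem~\ref{thm:main} with $k_0=1$ provides infinitely many $k\in\cN_K$ with $p(n_d(k))\not\equiv r\pmod\ell$. No entry in the last row is divisible by $3$, so \eqref{eq:sptnorm} shows that $3\nmid\spt(n_d(k))$ for all of these $k$.
\end{proof}

\end{document}
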